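\documentclass[aip,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Thermodynamics of two-component Fermi gases with finite-range attraction based on a list of mean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermi gases with a local finite-range attraction have been simulated by extrapolation in the exchange parameter, which gives no error bound. They also lie outside the Hubbard-type models for which polynomial-time algorithms were found recently. In this work, we give an algorithm with proven error and cost for $N$ spin-balanced fermions in a three-dimensional harmonic trap, with a Gaussian attraction of any fixed strength and range, including infinite scattering length. It returns the free energy, energy and heat capacity to accuracy $\varepsilon$ at a cost $N^{O(1+\sqrt N/T)}\varepsilon^{-O(1)}$ in trap units. The cost is polynomial for $T\gtrsim\sqrt N$, which includes a region where the path integral sign is exponentially small, and it is subexponential at every fixed temperature. Down to $T=0$, the free energy is obtained in polynomial time with error $O((T+\sqrt N)\ln N)$. We also prove that at large $N$ the heat capacity has a sharp peak caused by collapse into a droplet, and we determine its position.
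\end{abstract}

\maketitle

\section{Introduction}

The thermodynamics of attractive fermions is hard to compute with a controlled error because of the sign problem \cite{Troyer}. Xiong and Xiong \cite{Xiong} studied five trapped fermions per spin with a Gaussian attraction at infinite scattering length. Following their earlier method \cite{XiongPRE}, they fitted curves of constant energy to simulations with exchange parameter $\xi\ge0$ and continued them to $\xi=-1$. They found a peak in the heat capacity and attributed it to pairing. Extrapolation in $\xi$ has since been applied to electrons \cite{Dornheim}. It has no error bound, however, and He \emph{et al.} \cite{He} showed in a solvable model that zeros of the partition function spoil the constant-energy fit at low temperature.

Rigorous algorithms are known for weakly coupled lattice fermions \cite{ChenWeak,Han} and for harmonic fermions \cite{Chin}. At strong coupling, the best results we know are those of Rayudu \emph{et al.} \cite{Rayudu} and Yang \emph{et al.} \cite{Yang}, which build on Ref.~\cite{ChenLiu}. They give polynomial-time algorithms for attractive Hubbard models, and more generally for interactions $-\sum_\alpha A_\alpha\otimes\overline{A_\alpha}$ with one-body matrices $A_\alpha$ of rank one. A local potential of finite range is not of this form. On a lattice, its pair-hopping elements $\sum_\alpha|A_\alpha(x,x')|^2$ vanish for $x\ne x'$. Each $A_\alpha$ would then be diagonal and of rank one, which leaves only an on-site interaction. We know of no earlier subexponential algorithm with a proven error for the Hamiltonian of Ref.~\cite{Xiong}.

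The present work gives such an algorithm, and it involves no extrapolation. We show that the weight of a time-dependent auxiliary field is bounded by the weights of $O(1+\sqrt N/T)$ static fields. We then show that all static fields are controlled by an explicit list of polynomially many mean fields. Sampling around this list gives an estimator with a bounded variance.

Several ingredients are borrowed. They are canonical auxiliary-field Monte Carlo \cite{Gilbreth}, positivity from conjugate fields \cite{Wu}, static fields \cite{Static}, mean-field shifts \cite{Rom}, and the exponential weights of Davies \cite{Davies}. Koehler, Lee and Risteski \cite{Koehler} used a net of auxiliary fields for classical low-rank Ising models. The collapse of particles with a bounded attraction is also well known \cite{Fisher,Thirring,Conduit}. Our contribution is the variance bound for the continuum quantum model and its consequences.

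\section{A brief introduction to auxiliary fields and static mean fields}

We set $\hbar=m=\omega=k_B=1$ and $\beta=1/T$. There are $n=N/2$ fermions of each spin, with coordinates $x_i$ and $y_j$. We write $h_0=(-\Delta+|x|^2)/2$, and $H_0$ for its sum over the particles under consideration. In this section and the next, $\Phi:\R^3\to\R^D$ is any bounded Lipschitz map, and
\begin{equation}
V_\Phi=\sum_{i,j=1}^n\Phi(x_i)\cdot\Phi(y_j),\qquad Z_\Phi=\Tr e^{-\beta(H_0-V_\Phi)} .
\end{equation}

A vector $\phi\in\R^D$ defines a static field $\phi(x)=\phi\cdot\Phi(x)$. Let $Y(\phi)$ be the canonical partition function of $n$ fermions of one spin with one-body Hamiltonian $h_0-\phi(x)$. Let $\rho_\phi$ be their density, and put $\mu(\phi)=\int\rho_\phi\Phi=T\nabla\ln Y(\phi)$. We need three facts about this ideal gas.

First, the product of two such Gibbs states is a trial state for $H_0-V_\Phi$. Its free energy is $-2T\ln Y+2\phi\cdot\mu-\|\mu\|^2\le-2T\ln Y+\|\phi\|^2$. Hence
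\begin{equation}
e^{-\beta\|\phi\|^2}Y(\phi)^2\le Z_\Phi . \label{var}
\end{equation}

Second, the Feynman--Kac formula and Jensen's inequality \cite{SimonFI} give, for a potential $U$ and a set $A$,
\begin{equation}
\Tr\,1_Ae^{-s(-\Delta/2+U)}\le(2\pi s)^{-3/2}\int e^{-sU(x)}\,\mathrm{Prob}(x-B\in A)\,dx . \label{FK}
\end{equation}
Here $B$ is the displacement of a Brownian bridge of duration $s$ at a uniformly random time. In particular,
\begin{equation}
n!\,Y(\phi)\le z(\phi)^n,\qquad z(\phi):=(2\pi\beta)^{-3/2}\int e^{\beta(\phi(x)-|x|^2/2)}dx . \label{boltz}
\end{equation}

Third, the second derivative in a direction $\psi$ satisfies
\begin{equation}
0\le\partial_\psi^2\ln Y(\phi)\le3\beta^2\int\rho_\phi(x)\psi(x)^2dx . \label{hess}
\end{equation}
Indeed, this derivative is $\beta^2$ times a Duhamel variance, which is at most the ordinary variance of $\sum_i\psi(x_i)$. Let $\nu_i$ be the occupation numbers of the eigenstates of $h_0-\phi$. The variance within one Slater determinant is at most $\sum_i\nu_i(\psi^2)_{ii}$, whose mean is $\int\rho_\phi\psi^2$. It remains to bound the variance of $\sum_i\nu_i\psi_{ii}$. For $i\ne j$, the covariance of $\nu_i$ and $\nu_j$ has the sign of $e_{n-2}e_n-e_{n-1}^2$, where $e_k$ is the elementary symmetric function of the other Boltzmann factors. This is nonpositive by Newton's inequality. The rows of the covariance matrix sum to zero, so the remaining variance is at most $2\sum_i\mathrm{Var}(\nu_i)\psi_{ii}^2\le2\int\rho_\phi\psi^2$.

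We now divide $\beta$ into $M$ slices of length $\tau$, with $M$ a power of two. Let $\zeta_1,\dots,\zeta_M\in\mathbb C^D$ have independent centered Gaussian real and imaginary components of variance $1/(2\tau)$. Gaussian integration gives
\[
\E\exp\Big[\tau\sum_i\zeta_k(x_i)+\tau\sum_j\overline{\zeta_k(y_j)}\Big]=e^{\tau V_\Phi}.
\]
The kernel of $e^{-\tau h_0}$ is real, so the traces for the two spins are complex conjugates. Therefore
\begin{equation}
Z_M:=\Tr\big(e^{\tau V_\Phi}e^{-\tau H_0}\big)^M=\E\,W,\qquad
W=\big|\Tr\textstyle\bigwedge^n\mathcal U\big|^2, \label{HS}
\end{equation}
where $\mathcal U=e^{\tau\zeta_M(x)}e^{-\tau h_0}\cdots e^{\tau\zeta_1(x)}e^{-\tau h_0}$ is a one-body operator. The weight $W$ is nonnegative. This alone does not make its average easy to estimate, because rare fields can dominate it.

\section{Auxiliary-field partition function for two-component fermions and importance sampling}

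We first compare a time-dependent field with its time average. Here $\|\cdot\|_r$ is the Schatten norm.

\medskip\noindent\textbf{Lemma 1.} \emph{Consider particles in a space $\mathcal H$ of fixed permutation symmetry. Let $a_1,\dots,a_s$ be bounded complex Lipschitz functions of the coordinates, invariant under the same permutations. Put $\delta=s\tau$ and}
\[
f=\frac1\delta\sum_k\mathrm{Re}\,a_k,\qquad b(t)=\sum_{k\tau\le t}\mathrm{Re}\,a_k-tf,\qquad G=\frac12\int_0^\delta\|\nabla b(t)\|_\infty^2dt .
\]
\emph{Then $A=e^{a_s}e^{-\tau H_0}\cdots e^{a_1}e^{-\tau H_0}$ satisfies $\|A\|_r\le e^G\|e^{-\delta(H_0-f)}\|_r$ for $r\ge1$.}

\medskip\noindent\emph{Proof.} Let $u(t)$ evolve by $e^{-tH_0}$ and be multiplied by $e^{a_k}$ at time $k\tau$. Put $w=e^{-b}u$. At these times $|w|$ does not change. Between them, $\partial_tb=-f$ and
\[
\mathrm{Re}\,\nabla(e^{-2b}\bar u)\cdot\nabla u=|\nabla w|^2-|\nabla b|^2|w|^2 .
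\]
If $E_1\le E_2\le\cdots$ are the eigenvalues of $H_0-f$ on $\mathcal H$, it follows that
\[
\frac d{dt}\|w\|^2=-2\langle w,(H_0-f)w\rangle+\langle w,|\nabla b|^2w\rangle\le\big(-2E_1+\|\nabla b\|_\infty^2\big)\|w\|^2 .
\]
Since $b(0)=b(\delta)=0$, the operator norm of $A$ is at most $e^{G-\delta E_1}$.

The same calculation applies on $\bigwedge^k\mathcal H$, with every function replaced by its sum over the $k$ copies. There the lowest eigenvalue is $E_1+\dots+E_k$, and $G$ becomes at most $kG$. The singular values of $A$ thus obey $\prod_{i\le k}s_i(A)\le\prod_{i\le k}e^{G-\delta E_i}$ for all $k$. Such product inequalities imply the corresponding inequality for sums of $r$th powers \cite{SimonTI}. \hfill$\square$

\medskip
Taking $s=1$ and $a_1=\tau V_\Phi$, and using H\"older's inequality, we get the upper bound in
\begin{equation}
Z_\Phi\le Z_M\le Z_\Phi\exp\big(\beta\tau^2\|\nabla V_\Phi\|_\infty^2/6\big). \label{trotter}
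\end{equation}
The lower bound is the Golden--Thompson inequality \cite{SimonTI}. The same bounds hold for $Y(\phi)$, with $V_\Phi$ replaced by $\sum_i\phi(x_i)$.

Next we group the slices into $L$ equal blocks of length $\delta=\beta/L$. Let $\phi_j$ be the mean of $\mathrm{Re}\,\zeta_k$ over block $j$. It has density $p(\phi)=(\delta/\pi)^{D/2}e^{-\delta\|\phi\|^2}$ and is independent of the deviations $\mathrm{Re}\,\zeta_k-\phi_j$. We apply Lemma 1 to each block with $r=L$ and $a_k=\tau\sum_i\zeta_k(x_i)$. H\"older's inequality gives
\begin{equation}
W\le\prod_{j=1}^LY(\phi_j)^{2/L}e^{2G_j}. \label{static}
\end{equation}
Within a block, at time $t$ with $l=\lfloor t/\tau\rfloor$, the one-body function in $b(t)$ is $B_t+(l\tau-t)\phi_j$. Here $B_t=\tau\sum_{k\le l}(\mathrm{Re}\,\zeta_k-\phi_j)$ has independent centered Gaussian components of variance at most $\delta/8$. Thus
\begin{equation}
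G_j\le n\int_0^\delta\|\nabla B_t(x)\|_\infty^2dt+n\delta\tau^2\|\nabla\phi_j(x)\|_\infty^2 . \label{G}
\end{equation}

Given a finite list $\M\subset\R^D$, in which repetitions are allowed, define
\begin{equation}
q(\phi)=\frac1{|\M|}\sum_{m\in\M}p(\phi-m),\qquad Z_*=\max_{m\in\M}e^{-\beta\|m\|^2}Y(m)^2 .
\end{equation}
The algorithm draws each $\phi_j$ independently from $q$. It draws the deviations and the imaginary parts from their original Gaussian laws. It then evaluates
\begin{equation}
X=W\prod_{j=1}^L\frac{p(\phi_j)}{q(\phi_j)},\qquad \E X=Z_M . \label{X}
\end{equation}

We say that $\M$ \emph{covers} the static fields, with remainders $R_m$, if for every $\phi$ there is an $m\in\M$ such that
\begin{equation}
2\ln Y(\phi)\le\ln Z_*+\Gamma_m(\phi)+R_m(\phi-m),\qquad\Gamma_m(\phi):=\beta\big(2m\cdot\phi-\|m\|^2\big). \label{cover}
\end{equation}
For this $m$ we have $p(\phi)Y(\phi)^{2/L}\le Z_*^{1/L}p(\phi-m)e^{R_m/L}$ and $q(\phi)\ge p(\phi-m)/|\M|$. The blocks are independent, so Eq.~(\ref{static}) yields
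\begin{equation}
\E X^2\le Z_*^2\Big[|\M|\sum_{m\in\M}\int p(\psi)\,e^{2R_m(\psi)/L}\,\E\big(e^{4G_1}\,\big|\,\phi_1=m+\psi\big)\,d\psi\Big]^L . \label{second}
\end{equation}
By Eq.~(\ref{var}), $Z_*\le Z_\Phi$. The task is therefore to find a short list with small remainders.

\section{Model}

We take the Hamiltonian of Ref.~\cite{Xiong},
\begin{equation}
H=H_0-\sum_{i,j=1}^nv(x_i-y_j),\qquad v(x)=g\,e^{-|x|^2/\gamma^2},\qquad Z=\Tr e^{-\beta H}.
\end{equation}
The choice $\gamma=1$, $g=2.684$ used there has infinite scattering length. We fix any $g,\gamma>0$ and assume that $n$ is large and $1/n\le T\le n^2$. The letters $C$ and $c$ denote positive constants that depend only on $g$ and $\gamma$ and may change from line to line. We put
\begin{equation}
\lambda=\beta gn,\qquad\sigma=\lambda^{-1/40},\qquad\eta=n^{-100}.
\end{equation}
When $\lambda>2\ln n$, we have $T\le n$ and $cn^{-1/20}\le\sigma=o(1)$. We choose $L$ to be the smallest power of two with $L\ge\max(1,4\beta\sqrt{gn}/\gamma)$.

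\subsection{Finite-dimensional form of the interaction}

For $\alpha\in\mathbb N^3$ let
\[
\Phi_\alpha(x)=\sqrt g\,e^{-|x|^2/\gamma^2}\frac{(\sqrt2x/\gamma)^\alpha}{\sqrt{\alpha!}},\qquad\text{so that}\qquad\sum_\alpha\Phi_\alpha(x)\Phi_\alpha(y)=v(x-y).
\]
We keep the components with $|\alpha|\le n^7$, so $D\le n^{22}$. Truncation is an orthogonal projection. Hence, for a unit vector $e$ and a finite signed measure $a$,
\begin{equation}
\|\Phi\|^2\le g,\quad\|\partial_e\Phi\|^2\le\frac{2g}{\gamma^2},\quad\|\partial^\alpha\Phi\|\le C_\alpha,\quad\Big\|\int\Phi\,da\Big\|^2\le\iint v(x-x')\,da\,da' . \label{feat}
\end{equation}

The discarded part of $\|\Phi(x)\|^2$ is $g$ times the probability that a Poisson variable of mean $2|x|^2/\gamma^2$ exceeds $n^7$. This probability is below $e^{-n^7}$ for $|x|\le n^3$.

Particles rarely leave this ball, in the Gibbs state of either $H$ or $H_0-V_\Phi$. To see this, drop the antisymmetrizer in the numerator of the probability and use the Feynman--Kac formula. Both interactions are bounded by $gn^2$, both partition functions exceed $e^{-Cn^3}$, and the free thermal density is Gaussian with variance at most $T+1$. So a given particle lies outside the ball with probability at most $e^{Cn^3-cn^4}$. The variational principle, applied in both directions, now gives
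\begin{equation}
|\ln Z-\ln Z_\Phi|\le e^{-n^3}. \label{trunc}
\end{equation}

For $|x|\ge n^4$, both $\Phi$ and $\nabla\Phi$ are exponentially small. Their ranges therefore have nets of polynomial size at any inverse polynomial resolution. We use this together with a Gaussian estimate. Let $\mathcal T$ be a subset of the unit ball of $\R^D$ with a $D^{-1/2}$-net of size $n^C$, and let $\chi$ be a standard normal vector. Then
\begin{equation}
\E\exp\Big[\frac1{16}\sup_{t\in\mathcal T}(t\cdot\chi)^2\Big]\le n^C . \label{sup}
\end{equation}
Indeed, the supremum is at most twice the maximum over the net plus $2\|\chi\|^2/D$. The bound follows from the Cauchy--Schwarz inequality and $\E e^{(t\cdot\chi)^2/4}\le\sqrt2$.

\subsection{The gas and the droplet}

The list will contain $0$ and $n\Phi(0)$. Write $S(\phi)=2\ln(n!\,Y(\phi))$ and $S_*=\ln(n!^2Z_*)$. These two fields give
\begin{align}
S_*&\ge6n\ln T-1&&(\lambda<4\ln n),\label{gas}\\
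S_*&\ge n\lambda+3n\ln n-Cn\lambda\sigma^3&&(\lambda>2\ln n).\label{drop}
\end{align}

For Eq.~(\ref{gas}), let $z_0=(2\sinh(\beta/2))^{-3}$. Then $n!Y(0)/z_0^n$ is the probability that $n$ independent thermal oscillator states are distinct, which is at least $1-n^2/z_0$. Both $n^2/z_0$ and $n\beta^2$ tend to zero in this range.

For Eq.~(\ref{drop}), we count Dirichlet modes. If $U\le-gn+Cns$ on a cube of side $\sqrt s$, then
\begin{equation}
-\Delta/2+U\ \text{has at least}\ \lfloor\sqrt n\,s\rfloor^3\ \text{levels below}\ -gn+C'ns . \label{levels}
\end{equation}
The vector $n\Phi(0)$ defines the field $nv(x)$ and has squared norm $gn^2$. With $s=\sigma^3$ we get $M_1\ge cn^{3/2}\sigma^9\ge n$ levels. Hence $Y(n\Phi(0))\ge\binom{M_1}ne^{n\lambda(1-C\sigma^3)}$. Using $n!\binom{M_1}n\ge(M_1/e)^n$ and $\ln\lambda\ll\lambda\sigma^3$ gives Eq.~(\ref{drop}).

We next show that a field close to that of a droplet confines the particles. For $|y|^2\le2n\sigma$, let $P_y$ project onto the span of the vectors $\partial^\alpha\Phi(y)$ with $|\alpha|<160$, and let $P_y^\perp=1-P_y$. Define the convex set
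\[
\mathcal K_y=\Big\{\phi:\ \sup_x\big|(\phi-n\Phi(y))\cdot\Phi(x)\big|\le2\sqrt g\,n\sigma\Big\}.
\]

\medskip\noindent\textbf{Lemma 2.} \emph{If $\lambda>2\ln n$ and $\phi\in\mathcal K_y$, then $\int\rho_\phi(x)\|P_y^\perp\Phi(x)\|^2dx\le Cn\lambda^{-2}$.}

\medskip\noindent\emph{Proof.} Taylor's theorem gives $\|P_y^\perp\Phi(x)\|^2\le C\min(1,|x-y|^{320})$. Put $\ell=\sigma^{1/4}$, so that $\ell^{320}=\lambda^{-2}$. It suffices to show that the mean number $N_{\rm out}$ of particles with $|x-y|>\ell$ is at most $Cn\lambda^{-2}$.

The potential $U=|x|^2/2-\phi(x)$ differs from $|x|^2/2-nv(x-y)$ by at most $Cn\sigma$. By Eq.~(\ref{levels}), it has $M_0=\lfloor\sqrt n\sigma\rfloor^3\ge2n$ levels below $E_F:=-gn+Cn\sigma$. Let $w_i=e^{-\beta\epsilon_i}$ be its Boltzmann factors in decreasing order. Their symmetric functions satisfy $ne_n\ge e_{n-1}\sum_{i\ge n}w_i$, and the mean occupation obeys $\langle\nu_i\rangle\le w_ie_{n-1}/e_n$. Therefore
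\[
\langle\nu_i\rangle\le\min\big(1,\,re^{-\beta(\epsilon_i-E_F)}\big),\qquad r=2n/M_0\le Cn^{-1/2}\sigma^{-3}\le1 .
\]
Put $s=\min(\beta,n^{-2/3})$, with $r'=r$ if $s=\beta$ and $r'=1$ otherwise. Then $\langle\nu_i\rangle\le r'e^{-s(\epsilon_i-E_F)}$.

We apply Eq.~(\ref{FK}) and split the integral into three regions.
\begin{itemize}
\item For $|x-y|\le\ell/2$, we have $U-E_F\ge-Cn\sigma$, and the bridge must move by at least $\ell/2$.
\item For $\ell/2<|x-y|\le2\gamma$, we have $U-E_F\ge cn\ell^2$.
\item For $|x-y|>2\gamma$, we have $U-E_F\ge|x|^2/2+0.9gn$.
\end{itemize}
This gives
\[
N_{\rm out}\le Cr'\Big[s^{-3/2}e^{Csn\sigma-c\ell^2/s}+s^{-3/2}e^{-csn\ell^2}+s^{-3}e^{-0.9sgn}\Big].
\]
Since $1/n\le s\le n^{-2/3}$ and $\ell^2\ge cn^{-1/40}$, the first term is smaller than any power of $1/n$. So are the other two if $s=n^{-2/3}$. If $s=\beta$, they contribute at most
\[
Cn\sigma^{-3}e^{-c\lambda^{79/80}}+Cn^{5/2}\sigma^{-3}e^{-0.9\lambda}.
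\]
This is at most $Cn\lambda^{-2}$, because $e^{-0.75\lambda}\le n^{-3/2}$. \hfill$\square$

\medskip
Lemma 2 allows us to solve the mean-field equation in all but a bounded number of directions. Take $u$ in the range of $P_y$ with $\|u-n\Phi(y)\|\le n\sigma$. Consider the map $\psi\mapsto P_y^\perp\mu(u+\psi)$ on the ball $\|\psi\|\le n\sigma$ in the range of $P_y^\perp$. All the fields $u+\psi$ lie in $\mathcal K_y$.

By Lemma 2 and the Cauchy--Schwarz inequality, the image has norm at most $Cn/\lambda\le n\sigma/2$. By Lemma 2 and Eq.~(\ref{hess}), the Lipschitz constant is at most $C\beta n\lambda^{-2}=C/\lambda\le1/2$. So $O(\ln n)$ iterations, each accurate to $\eta/10$, produce a field $m=m(y,u)$ with
\begin{equation}
m\in\mathcal K_y,\qquad P_ym=u,\qquad\|P_y^\perp(\mu(m)-m)\|\le\eta . \label{fixed}
\end{equation}

\subsection{The list of mean fields}

\noindent\textbf{Proposition 3.} \emph{There is an explicit list with $|\M|\le n^C$ and $\|m\|\le n^3$ that covers the static fields, with $\int p(\psi)e^{4R_m(\psi)/L}d\psi\le n^C$ for every $m\in\M$.}

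\medskip\noindent\emph{Proof.} Put $\Theta=\max(gn,T\ln n)$, $b=1/20$, $a=b^2/3$ and $J=8/a^2$. We assign a vector $m$ to each $\phi$. Apart from the fields $m(y,u)$, each vector below is given by a formula with a bounded number of continuous parameters. We put an $\eta$-net of these vectors in the list, and this net has polynomial size.

Passing to the net costs at most $R^0(\psi)=C+n^{-90}\|\psi\|$ in Eq.~(\ref{cover}), where $\psi=\phi-m$. We take $R_m=R^0+Q$, where $Q=0$ unless stated otherwise. Since $\int p\,e^{8R^0/L}\le C$, it suffices to check that $\int p\,e^{8Q/L}\le n^C$.

Let $h=\sup_x\phi(x)$. We always have $S(\phi)\le S(0)+2\beta nh\le S_*+2\beta nh$.

\emph{Case 1: $h\ge2gn$.} Take $m=2n\Phi(x)$ at a maximum $x$ of $\phi$. Then $\Gamma_m\ge\beta(4nh-4gn^2)\ge2\beta nh$, as required.

\emph{Case 2: $h<2gn$, and $\phi>a\Theta$ at $J$ points $x_j$ with mutual distances at least $\gamma\sqrt{\ln J}$.} By Eq.~(\ref{feat}), $\|\sum_j\Phi(x_j)\|^2\le2gJ$. The choice $m=(a\Theta/2g)\sum_j\Phi(x_j)$ gives
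\[
\Gamma_m\ge\beta Ja^2\Theta^2/(2g)\ge4\beta gn^2\ge2\beta nh .
\]

In the remaining cases, the set where $\phi>a\Theta$ is covered by $J$ balls of fixed radius. Let $x_0$ maximize $\phi(x)-|x|^2/2$. Then
\begin{equation}
z(\phi)\le T^3e^{a\beta\Theta}+CT^{3/2}e^{\beta(\phi(x_0)-|x_0|^2/2)} . \label{two}
\end{equation}

\emph{Case 3: the first term of Eq.~(\ref{two}) is the larger.} By Eq.~(\ref{boltz}),
\[
S(\phi)\le n\ln4+6n\ln T+2an\beta\Theta .
\]
If $\lambda\ge4\ln n$, then $\beta\Theta=\lambda$ and $T\le n$. The right side is then below that of Eq.~(\ref{drop}), so $m=0$ works.

Now let $\lambda<4\ln n$, so that $L=1$ and $\ln n\le\beta\Theta\le4\ln n$. If $\phi(x)>b\Theta$ at some point $x$, take $m=(b\Theta/g)\Phi(x)$. Then $\Gamma_m\ge\beta b^2\Theta^2/g\ge3an\beta\Theta$, and Eq.~(\ref{gas}) gives Eq.~(\ref{cover}).

Otherwise $\phi\le b\Theta$ everywhere, and we take $m=0$. Let $\langle\cdot\rangle$ be the average over a centered Gaussian $x$ with variance $T$ per coordinate. Equations (\ref{boltz}) and (\ref{gas}) give $S(\phi)\le S_*+1+Q(\phi)$, with
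\[
Q(\phi)=2n\big\langle e^{\beta\min(\phi(x),b\Theta)}-1\big\rangle .
\]
Under $p$, the variance of $\phi(x)$ is at most $gT/2$. The mean of $Q$ is thus at most $2n(e^{\beta g/4}-1)\le\lambda$. Since $e^{\beta b\Theta}\le n^{1/5}$, Eq.~(\ref{feat}) gives
\[
T\|\nabla Q\|^2\le4\beta n^{12/5}\langle v(x-x')\rangle\le Cn^{12/5}T^{-5/2}=o(1),
\]
where $x'$ is an independent copy of $x$. Gaussian concentration \cite{BLM} states that $\E e^{t(Q-\E Q)}\le e^{t^2T\,\mathrm{Lip}(Q)^2/4}$ for components of variance $T/2$. Hence $\int p\,e^{8Q}\le Ce^{8\lambda}\le n^C$.

\emph{Case 4: the second term of Eq.~(\ref{two}) is the larger.} Now
\[
S(\phi)\le Cn+3n\ln T+2\beta n\phi(x_0)-\beta n|x_0|^2 .
\]
If $\lambda\le2\ln n$, take $m=n\Phi(x_0)$, for which $\Gamma_m\ge2\beta n\phi(x_0)-n\lambda$. Then $S-\Gamma_m\le Cn+3n\ln T+n\lambda\le6n\ln T-1$, and Eq.~(\ref{gas}) applies.

If $\lambda>2\ln n$, Eq.~(\ref{drop}) gives
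\begin{equation}
S(\phi)\le S_*+\beta\big(2n\phi(x_0)-gn^2\big)-\beta n|x_0|^2+Cn\lambda\sigma^3 . \label{near}
\end{equation}
When $|x_0|^2>n\sigma$, the last two terms have a negative sum, so $m=n\Phi(x_0)$ works. Otherwise we replace $x_0$ by a point $y$ of a fixed grid with $|y-x_0|\le\eta$. This error is also covered by $R^0$.

Let $\mathcal T_y$ consist of the vectors $\pm\Phi(x)/\sqrt g$ and the unit ball in the range of $P_y$. If $t\cdot(\phi-n\Phi(y))>n\sigma$ for some $t\in\mathcal T_y$, take $m=n\Phi(y)+n\sigma t$. Then
\[
\Gamma_m\ge\beta\big(2n\phi(y)-gn^2+n^2\sigma^2\big).
\]
The gain $\beta n^2\sigma^2=n\lambda\sigma^2/g$ exceeds the last term of Eq.~(\ref{near}).

There remain the fields with $\phi\in\mathcal K_y$ and $\|P_y\phi-n\Phi(y)\|\le n\sigma$. For each grid point $y$, we put in the list all the fields $m(y,u)$ of Eq.~(\ref{fixed}), with $u$ in an $\eta$-net of its ball. The ball has bounded dimension, so there are polynomially many of them. Choose $u$ within $\eta$ of $P_y\phi$. Then $\psi=\phi-m$ has $\|P_y\psi\|\le\eta$, and the segment from $m$ to $\phi$ lies in $\mathcal K_y$. Taylor's theorem and Eq.~(\ref{hess}) give
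\[
2\ln Y(\phi)\le2\ln Y(m)+2\beta\mu(m)\cdot\psi+3\beta^2\sup_{\phi'\in\mathcal K_y}\int\rho_{\phi'}\psi^2 .
\]
We have $2\ln Y(m)\le\ln Z_*+\beta\|m\|^2$. By Eq.~(\ref{fixed}), $|(\mu(m)-m)\cdot\psi|\le\eta(Cn+\|\psi\|)$. Since $\beta(\|m\|^2+2m\cdot\psi)=\Gamma_m(\phi)$, only the last term remains to be bounded.

Put $t_x=P_y^\perp\Phi(x)/(\|P_y^\perp\Phi(x)\|^2+\lambda^{-2})^{1/2}$, so that
\[
\psi(x)^2\le2g\eta^2+2(t_x\cdot\psi)^2\big(\|P_y^\perp\Phi(x)\|^2+\lambda^{-2}\big).
\]
By Lemma 2, the last term is at most $1+Q(\psi)$, with
\[
Q(\psi)=\frac{C\beta}\lambda\sup_x(t_x\cdot\psi)^2 .
\]
The vectors $t_x$ lie in the unit ball and have a polynomial net. Under $p$ we have $\psi=\chi/\sqrt{2\delta}$, so $8Q/L=(C/\lambda)\sup_x(t_x\cdot\chi)^2$. Equation (\ref{sup}) completes the proof. \hfill$\square$

\section{Results}

We write $F=-T\ln Z$, $E=-\partial_\beta\ln Z$ and $C_V=dE/dT$. The cost counts arithmetic operations, evaluations of elementary functions, and draws of uniform or normal random numbers.

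\medskip\noindent\textbf{Theorem 4.} \emph{For every $g,\gamma>0$ there are constants $n_0$ and $C$ with the following property. Let $n\ge n_0$, $1/n\le T\le n^2$ and $e^{-n}\le\varepsilon\le1$. A classical randomized algorithm returns $F$, $E$ and $C_V$, each with absolute error at most $\varepsilon$ and with probability at least $3/4$, at a cost of at most}
\begin{equation}
n^{C(1+\sqrt n/T)}\,\varepsilon^{-C}.
\end{equation}

\medskip\noindent\emph{Proof.} We first estimate $Z$ to any relative accuracy $\varepsilon'\ge e^{-n^2}$. Since $\|\nabla V_\Phi\|_\infty^2\le Cn^3$, we can choose $M\le n^C/\varepsilon'$ so that $\tau\le\eta$ and Eqs.~(\ref{trotter}) and (\ref{trunc}) give $|Z_M/Z-1|\le\varepsilon'/4$.

\emph{Variance.} We apply Jensen's inequality to the time integral in Eq.~(\ref{G}). By Eq.~(\ref{feat}), $4n\delta\|\nabla B_t\|_\infty^2$ is bounded in distribution by $(n\delta^2g/\gamma^2)\sup_{t'}(t'\cdot\chi)^2$, where $t'$ runs over the vectors $\gamma\,\partial_e\Phi(x)/\sqrt{2g}$. Our choice of $L$ makes the coefficient at most $1/16$. Equation (\ref{sup}) then gives
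\[
\E(e^{4G_1}|\phi_1)\le n^C\exp\big(Cn\delta\eta^2\|\phi_1\|^2\big).
\]
For $\phi_1=m+\psi$, the square of the last factor has a bounded integral against $p(\psi)$. Proposition 3 and the Cauchy--Schwarz inequality thus bound the bracket in Eq.~(\ref{second}) by $n^C$. We conclude that
\begin{equation}
Z_*\le Z_\Phi\le\E X\le(\E X^2)^{1/2}\le n^{CL}Z_* . \label{chain}
\end{equation}
By Chebyshev's inequality, the mean of $n^{CL}/\varepsilon'^2$ independent samples of $X$ has the required accuracy with probability at least $0.99$.

\emph{Cost of one sample.} With probability at least $0.99$, every Gaussian number drawn in the run is bounded by a polynomial in $n$ and $M$. The norms of the factors of $\mathcal U$, the ratio in Eq.~(\ref{X}) and $1/Z$ are then at most $e^{\mathrm{poly}(n,M)}$.

We restrict each $e^{-\tau h_0}$ to oscillator levels below $\Lambda$. This changes it by at most $C\tau^{-3}e^{-\tau\Lambda/2}$ in trace norm. Moreover,
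\[
\big|\Tr\textstyle\bigwedge^n\mathcal U-\Tr\bigwedge^n\mathcal U'\big|\le n\max(\|\mathcal U\|_1,\|\mathcal U'\|_1)^{n-1}\|\mathcal U-\mathcal U'\|_1 .
\]
A polynomial $\Lambda$ therefore makes the error in $X$ negligible compared with $\varepsilon'Z$.

The matrix elements of $e^{\tau\zeta_k(x)}$ follow to the same accuracy from polynomially many terms of the exponential series. Each term is an integral of a Gaussian times a polynomial in three variables, and is evaluated exactly. Finally, $e_k=\Tr\bigwedge^k\mathcal U$ is obtained from Newton's recursion $ke_k=\sum_{l=1}^k(-1)^{l-1}e_{k-l}\Tr\mathcal U^l$. One sample thus costs $\mathrm{poly}(n,M)$.

\emph{Cost of the list.} The same calculation with a static field gives $\ln Y(\phi)$ to any inverse polynomial accuracy, by Eq.~(\ref{trotter}). Finite differences give $\mu(\phi)$, with the error controlled by Eq.~(\ref{hess}). So $\M$ is constructed deterministically in polynomial time.

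\emph{Energy and heat capacity.} We have $H+gn^2\ge0$ and $\langle e^{\beta(H+gn^2)/2}\rangle\le e^{n^C}$. The first four moments of $H$, and hence the first four derivatives of $\ln Z$ in $\beta$, are therefore at most $n^C$. Finite differences with step $\varepsilon n^{-C}$, from values of $\ln Z$ accurate to $\varepsilon^3n^{-C'}$, give $F$, $E$ and $C_V$. None of the estimates changes if $T$ leaves its range by a factor of two. Since $L\le C(1+\sqrt n/T)$, the theorem follows. \hfill$\square$

\medskip
The cost is polynomial for $T\gtrsim\sqrt n$. At a fixed fraction of the ideal Fermi temperature $(6n)^{1/3}$ it is $e^{O(n^{1/6}\ln n)}$, and at fixed $T$ it is $e^{O(\sqrt n\ln n)}$.

The polynomial range includes a severe sign problem for the ordinary path integral. The Cwikel--Lieb--Rozenblum bound \cite{LS} says that $-\Delta+U$ has at most $C\int U_-^{3/2}$ negative eigenvalues. So $-\Delta/4+n(g-v)/2$ has at most $C(\epsilon/\sqrt n)^3$ levels below $\epsilon\le cn$, and its lowest $n$ levels sum to at least $cn^{11/6}$. We center this well on each particle of the opposite spin and average. This gives
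\[
H\ge H_0/2-gn^2+cn^{11/6}.
\]
For bosons, a common Gaussian orbital of width $n^{-1/4}$ has energy at most $-gn^2+Cn^{3/2}$. At $T=\sqrt n$, the average sign $Z/Z_{\rm Bose}$ is thus at most $e^{-cn^{4/3}}$.

With a larger error, polynomial time is available down to zero temperature.

\medskip\noindent\textbf{Corollary 5.} \emph{For $n\ge n_0$ and $0\le T\le n^2$, a deterministic polynomial-time algorithm returns $F$ with error at most $C(T+\sqrt n)\ln n$. In particular, it returns the ground-state energy $E_0$ with relative error $O(n^{-3/2}\ln n)$.}

\medskip\noindent\emph{Proof.} For $T\ge1/n$ we return $-T\ln Z_*$ and use Eqs.~(\ref{trunc}) and (\ref{chain}). For smaller $T$ we return the value at $T=1/n$. Since $F$ is concave and decreasing,
\[
0\le E_0-F(1/n)\le n^{-2}\big(E_0-F(n)\big)\le C\ln n .
\]
The last step uses $E_0\le Cn^{4/3}$ and $F(n)\ge-gn^2-6n^2\ln n$. Finally, $E_0=-(1+o(1))gn^2$ by Eq.~(\ref{drop}) and $H\ge-gn^2$. \hfill$\square$

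\medskip
We now turn to the peak in the heat capacity.

\medskip\noindent\textbf{Corollary 6.} \emph{Let $T_c=gn/(3\ln n)$, and fix $T/T_c$ as $n\to\infty$. Then $E/(gn^2)\to-1$ if $T/T_c<1$, and $E/(gn^2)\to0$ if $T/T_c>1$. On every interval $[(1-s)T_c,(1+s)T_c]$ with fixed $0<s<1$, the maximum of $C_V/(n\ln n)$ tends to infinity.}

\medskip\noindent\emph{Proof.} Write $\lambda=\kappa\ln n$ with $\kappa$ fixed, so that $T/T_c=3/\kappa$. Every $m\in\M$ now has $\|m\|\le Cn$. The last bound in Eq.~(\ref{feat}) implies $\int m(x)^2dx\le C\|m\|^2$ by duality. The set where $m(x)>T$ therefore has volume $O(\ln^2n)$, and
\[
z(m)\le eT^3+O(\ln^2n)\,T^{3/2}e^{\beta\sqrt g\|m\|}.
\]
We insert this in Eq.~(\ref{boltz}) and use $2n\sqrt g\|m\|-\|m\|^2\le gn^2$. The result is
\[
S_*\le\max(6,3+\kappa)\,n\ln n+O(n\ln\ln n).
\]
Equations (\ref{gas}) and (\ref{drop}) give the matching lower bound up to $o(n\ln n)$. By Eqs.~(\ref{trunc}) and (\ref{chain}),
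\begin{equation}
\frac{\ln(n!^2Z)}{n\ln n}\longrightarrow\max(6,\,3+\kappa).
\end{equation}
The left side is convex in $\kappa$, so its derivative $-E/(gn^2)$ converges for $\kappa\ne3$. The integral of $C_V$ over the stated interval is then $(1+o(1))gn^2$. Hence the maximum is at least $(3/(2s)+o(1))\,n\ln n$. It is also at least the maximum over any smaller such interval, so $s$ in this bound can be taken arbitrarily small. \hfill$\square$

\medskip
The peak lies inside the polynomial range of Theorem 4. Its latent heat $gn^2$ is the energy released when all the particles collapse into one droplet. By Eqs.~(\ref{var}) and (\ref{chain}), a product state with no correlation between the two spins reproduces $F$ near $T_c$ to within $O(n)$. At large $n$, this peak is therefore not a sign of pairing. The argument does not decide the origin of the peak reported for $n=5$ in Ref.~\cite{Xiong}.

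\section{Conclusion}

We have given an algorithm with proven accuracy for the trapped two-component Fermi gas with Gaussian attraction, at every fixed strength and range. Its cost is polynomial from $T\sim\sqrt N$ upward, through the collapse transition, and subexponential at every fixed temperature. The free energy and the ground-state energy are also available in polynomial time with error $O((T+\sqrt N)\ln N)$.

We have not obtained polynomial cost for arbitrary accuracy at fixed temperature. The proof assumes equal spin populations and fixed $g$ and $\gamma$, and it does not treat the zero-range limit. The exponents and the threshold $n_0$ were not optimized and are far too large for direct use. The estimator (\ref{X}) is unbiased for $Z_M$ with any list, so much shorter lists can be tried in practice. No simulations were performed for this work.

\end{document}
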